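# Truncated Toeplitz models for complex symmetric matrices: the sharp dimension thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every complex symmetric $n\times n$ matrix is unitarily equivalent to a direct sum of truncated Toeplitz operators if and only if $n\le5$. Almost every such matrix has this property if and only if $n\le7$. We give explicit irreducible counterexamples in every dimension $n\ge6$, including $n=\infty$.

## 1. Introduction

For a nonconstant inner function $\theta$, let $K_\theta=H^2\ominus\theta H^2$. A *truncated Toeplitz operator* (TTO) is a bounded operator on $K_\theta$ that agrees with $f\mapsto P_\theta(\varphi f)$ on the dense subspace $K_\theta\cap H^\infty$, for some $\varphi\in L^2$. Every TTO $T$ satisfies $CTC=T^*$, where $Cf=\theta\overline{zf}$ [Sa]. We write $\cong$ for unitary equivalence.

Garcia, Poore and Ross [GPR] asked whether every complex symmetric matrix is unitarily equivalent to a direct sum of TTOs; see also [GR]. They asked this separately for irreducible matrices and for matrices of the form $N\oplus N^T$.

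**Previous results.** The answer is yes for $n=2$ [CGRW] and $n=3$ [GPR]. It is also yes for normal and rank-one operators [CGRW] and for nilpotents of order two [GLT]. O'Loughlin [O1] proved by a dimension count that irreducible counterexamples exist for $n\ge10$. To my knowledge, the cases $4\le n\le9$ were open and no explicit counterexample was known.

We settle every dimension.

**Theorem A.**

(a) For $n\le5$, every complex symmetric $n\times n$ matrix is unitarily equivalent to a direct sum of TTOs.

(b) For each $n\in\{6,7,\dots,\infty\}$ there is an explicit irreducible complex symmetric operator $M_n$ in dimension $n$ that is not unitarily equivalent to a TTO. For example,
$$M_6=\begin{pmatrix}0&0&0&0&1&0\\0&0&0&0&i&1\\0&0&0&0&i&0\\0&0&0&0&0&i\\1&i&i&0&0&0\\0&1&0&i&0&0\end{pmatrix}.$$

(c) If $N$ is the $3\times3$ weighted shift with weights $1,2$, then $N\oplus N^T$ is not unitarily equivalent to a direct sum of TTOs.

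**Theorem B.**

(a) For $n\le7$, every complex symmetric $n\times n$ matrix outside a proper real algebraic subset is unitarily equivalent to a single TTO.

(b) For $n\ge8$, the symmetric matrices unitarily equivalent to a TTO form a semialgebraic set of real codimension at least $(n-2)(n-7)/2$. Those unitarily equivalent to a direct sum of TTOs form a set of measure zero.

The TTOs we construct have bounded symbols. We use standard properties of semialgebraic dimension [BCR, Ch. 2], a tool brought to this problem in [O1].

## 2. The counterexamples

The bilinear form $[f,g]=\langle f,Cg\rangle=\int fg\,z\bar\theta\,dm$ on $K_\theta$ depends only on the product $fg$. The first lemma is a simple instance of the kernel structure studied in [CP, O2]. Our proof allows unbounded symbols.

**Lemma 2.1.** If $T$ is a TTO and $\dim\ker T=2$, then $\ker T=\operatorname{span}(g,bg)$ for some $g$ and some Blaschke factor $b$.

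*Proof.* Choose $h\in\ker T$ and $\lambda\in\mathbb D$ with $(Ch)(\lambda)\ne0$. Put $b=(z-\lambda)/(1-\bar\lambda z)$ and $D=\{f\in K_\theta:(Cf)(\lambda)=0\}$.

If $f\in K_\theta$ vanishes at $\lambda$, then $f/b\in K_\theta$ and $C(f/b)=b\,Cf$. It follows that $bD=\{f\in K_\theta:f(\lambda)=0\}$. For $f,g\in D$ we have $\langle Tbg,bf\rangle=\langle Tg,f\rangle$: this is clear for bounded functions, and these are dense in the closed hyperplane $D$.

Take $0\ne g\in D\cap\ker T$. Then $Tbg\perp bD$. Also $Tbg\perp Ch$, because $T^*Ch=CTh=0$. Since $Ch$ lies outside the hyperplane $bD$, we get $Tbg=0$. ∎

**Proposition 2.2.** Let $T_0,T_1$ be TTOs on $K_\theta$, and let $e_0,e_1,f_0,f_1\in K_\theta$ be linearly independent. Suppose that
$$\ker(T_0+sT_1)=\operatorname{span}(e_0+se_1,\ f_0+sf_1)$$
for infinitely many $s$. Then $[e_0,f_1]=[e_1,f_0]$.

*Proof.* Put $e=e_0+se_1$ and $f=f_0+sf_1$. By Lemma 2.1, the functions $e,ze,f,zf$ are linearly dependent for infinitely many $s$, and hence over $\mathbb C(s)$. So $\beta e=\alpha f$ for some nonzero coprime $\alpha,\beta\in\mathbb C[s,z]$ of degree at most one in $z$.

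By Gauss's lemma, $\alpha$ and $\beta$ are coprime in $\mathbb C(z)[s]$. Bézout's identity gives $e=p\alpha$ and $f=p\beta$, where $p$ is a polynomial in $s$ whose coefficients are meromorphic in $z$.

If $p$ were independent of $s$, then $e_0,e_1,f_0,f_1$ would all lie in $\operatorname{span}(p,zp)$. Hence $p=p_0+sp_1$ with $p_1\neq0$, and $\alpha,\beta$ are independent of $s$. Therefore $e_0f_1=p_0p_1\alpha\beta=e_1f_0$. ∎

**Proof of Theorem A(b).** Let $(\varepsilon_j)$ be the standard basis of $\mathbb C^n$ or $\ell^2$, and let $S_{j,k}=\varepsilon_j\varepsilon_k^T+\varepsilon_k\varepsilon_j^T$. Define $M_n=X+iY$, where
$$X=S_{1,5}+S_{2,6}+\sum_{j\ge7}\varepsilon_j\varepsilon_j^T,\qquad Y=S_{2,5}+S_{3,5}+S_{4,6}+\sum_{j\ge7}S_{j-1,j}.$$

Suppose $(X+sY)\xi=0$ with $|s|<1/2$. Rows 1 and 2 give $\xi_5=\xi_6=0$. The rows $j\ge7$ then give $\xi_j=0$ for $j\ge7$, since that block differs from the identity by an operator of norm less than 1. Rows 5 and 6 now yield
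$$\ker(X+sY)=\operatorname{span}\bigl(\varepsilon_3-s\varepsilon_1,\ \varepsilon_4+s(\varepsilon_3-\varepsilon_2)\bigr).\tag{2.1}$$

To prove irreducibility, let $\Pi$ be an orthogonal projection commuting with $X$ and $Y$. By (2.1), it commutes with the projection $P$ onto $\operatorname{span}(\varepsilon_1,\dots,\varepsilon_4)$. It therefore preserves $\operatorname{ran}XP=\operatorname{span}(\varepsilon_5,\varepsilon_6)$. On this plane $YPY=\operatorname{diag}(2,1)$ and $XPY\varepsilon_5=\varepsilon_6$, so $\Pi$ is scalar there. Since $\varepsilon_5$ is cyclic for the algebra generated by $X,Y,P$, the projection $\Pi$ is scalar.

Suppose $UM_nU^*$ is a TTO, with $U$ unitary. Then $UXU^*$ and $UYU^*$ are TTOs. The product of $U^*CU$ with coordinatewise conjugation is a unitary commuting with $M_n$, hence a scalar. Thus $[U\xi,U\eta]=c\,\xi^T\eta$ with $c\ne0$. Proposition 2.2 and (2.1) give
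$$1=\varepsilon_3^T(\varepsilon_3-\varepsilon_2)=-\varepsilon_1^T\varepsilon_4=0,$$
a contradiction. ∎

**Proof of Theorem A(c).** In an orthonormal basis, $T=N\oplus N^T$ acts by
$$Ta_0=a_1,\quad Ta_1=2a_2,\quad Tb_0=2b_1,\quad Tb_1=b_2,\quad Ta_2=Tb_2=0.$$
The two summands are irreducible. They are inequivalent, since they have different norms on the kernels of their adjoints. So this is the only nontrivial orthogonal decomposition of $T$. Also $N\not\cong N^T$ shows that $N$ is not complex symmetric. It remains to exclude that $T$ is itself a TTO.

We have $\ker(T^*-sT)=\operatorname{span}(2a_0+sa_2,\ b_0+2sb_2)$. If $T$ were a TTO, Proposition 2.2 would give $4[a_0,b_2]=[a_2,b_0]$. But $C$ maps $\ker T^*$ onto $\ker T$ and intertwines $T^*T$ with $TT^*$. Hence $Ca_0\in\mathbb Tb_2$ and $Cb_0\in\mathbb Ta_2$. Both brackets have modulus one, a contradiction. ∎

## 3. Hankel nets

Let $V=\mathbb R^n$. We identify a symmetric matrix $H$ with the form $H(a,b)=\langle Ha,b\rangle$. The *net* of a symmetric matrix $M=X+iY$, with $X,Y$ real, is $W=\operatorname{span}_{\mathbb R}(I,X,Y)$. It is *irreducible* if its members have no common nontrivial invariant subspace in $V$.

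Let $S^d$ be the space of forms of degree $d$ in $x,y$. A space of symmetric forms is *Hankel* if, under some linear identification $V=S^{n-1}$, each member $H(f,g)$ is a linear function of the product $fg$. Equivalently, all its members have Hankel matrices in one basis, not necessarily orthonormal.

**Lemma 3.1.** A symmetric matrix $M$ is unitarily equivalent to a TTO if and only if its net is Hankel.

*Proof.* In $S^{n-1}\otimes\mathbb C$, use the basis $\phi_j=(x-iy)^j(x+iy)^{n-1-j}$, $0\le j<n$. Let the bar conjugate coefficients. The product $\phi_j\bar\phi_k$ depends only on $j-k$, and the $2n-1$ distinct products are independent. So a sesquilinear form is a linear function of $f\bar g$ exactly when its matrix in this basis is Toeplitz.

Suppose the net is Hankel. Then $\langle\phi_j,\phi_k\rangle$ and $\langle M\phi_j,\phi_k\rangle$ are Toeplitz. By the Bernstein–Szegő theorem [Si, §1.7], the first equals $\int z^{j-k}|q|^{-2}dm$ for a polynomial $q$ of degree less than $n$ without zeros in $\overline{\mathbb D}$. Write the second as $\int z^{j-k}\psi\,dm$, with $\psi$ a trigonometric polynomial. For $\theta=z^n\overline{q(1/\bar z)}/q(z)$, the functions $z^j/q$ form a basis of $K_\theta$. The unitary $\phi_j\mapsto z^j/q$ carries $M$ to the TTO with symbol $\psi|q|^2$.

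Conversely, every $n$-dimensional model space has a basis $z^j/q$. In it, the inner product and the form of any TTO $T$ are Toeplitz. In another basis they therefore have Hankel matrices $G$ and $K$. The matrix $G$ is Hermitian and symmetric, hence real, and $T\cong G^{-1/2}KG^{-1/2}$. Unitarily equivalent symmetric matrices are real orthogonally equivalent [O1, Lemma 3.2]. So $M\cong T$ implies
$$M=P^TKP,\qquad I=P^TGP,\qquad P\in GL_n(\mathbb R),\tag{3.1}$$
and the net is Hankel. ∎

Let $W$ be a space of symmetric matrices containing $I$. For $v\ne0$, define
$$\mathcal B_v=\{B\in\operatorname{Hom}(v^\perp,V):H(Ba,a')=H(Ba',a)\ \text{for all }H\in W,\ a,a'\in v^\perp\}.$$
This space contains the inclusion $\iota$. An *eigenvector* of $B$ is a nonzero $e\in v^\perp$ with $Be\in\mathbb Re$.

**Lemma 3.2.** If some $B\in\mathcal B_v$ has no eigenvector, then $W$ is Hankel. The identification $V=S^{n-1}$ can be chosen so that $v^\perp=yS^{n-2}$ and $B(yf)=xf$.

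*Proof.* Imposing $n-1$ successive linear conditions, choose $a\ne0$ with $a,Ba,\dots,B^{n-2}a\in v^\perp$. If $a,\dots,B^{n-1}a$ were dependent, $B$ would have a nonzero invariant subspace in $v^\perp$. It would be symmetric there, and would have an eigenvector. So these vectors form a basis.

We have $H(B^{j+1}a,B^ka)=H(B^ja,B^{k+1}a)$ for $j,k\le n-2$. Identify $B^ja$ with $x^jy^{n-1-j}$. ∎

**Lemma 3.3.** An irreducible net containing a nonzero matrix of rank at most two is Hankel.

*Proof.* This is trivial for $n\le2$. For $n\geq3$, the net lies in $W'=\operatorname{span}(I,Y,pp^T,qq^T)$ for some symmetric $Y$ and independent vectors $p,q$. We show that $W'$ is Hankel.

*Step 1: $p$ is cyclic for $Y+tqq^T$ for some real $t$.* Otherwise each of these matrices has an eigenvector $u_t\perp p$, with eigenvalue $\lambda_t$. By irreducibility we may normalize $\langle u_t,q\rangle=1$. Then
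$$(Y-\lambda_t)u_t=-tq,\qquad(\lambda_t-\lambda_{t'})\langle u_t,u_{t'}\rangle=t-t'.$$
So the $\lambda_t$ are distinct, and the rational function $\langle(Y-\lambda)^{-1}q,p\rangle$ has infinitely many zeros. Thus $\operatorname{span}\{Y^kq\}$ is orthogonal to $p$ and is $W'$-invariant, a contradiction.

Replace $Y$ by such a $Y+tqq^T$. Apply Lemma 3.2 to $\operatorname{span}(I,Y)$ and $Y|_{p^\perp}$. We obtain $V=S^{n-1}$, $p^\perp=yS^{n-2}$, $Y(yf)=xf$ and $\langle f,g\rangle=L(fg)$ for a functional $L$.

*Step 2.* Let $\mathcal J$ be the $(n-1)$-dimensional space of functionals on $S^{2n-3}$ that vanish on $qS^{n-2}$. For $J\in\mathcal J$, define $B_J$ by
$$\langle B_J(yf),g\rangle=J(fg)\qquad(f\in S^{n-2},\ g\in S^{n-1}).$$
For $H=I,Y,pp^T,qq^T$, the value $H(B_J(yf),yf')$ is $J(yff'),\,J(xff'),\,0,\,0$ respectively. So $B_J\in\mathcal B_p$ for $W'$.

Suppose $B_J(yf)=\lambda yf$ with $f\ne0$. Let $d=\gcd(f,q)$ have degree $k$, and write $f=df_1$. Up to scalars there are finitely many choices of $d$. The pair $(\lambda,[f_1])$ determines $J$ on
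$$fS^{n-1}+qS^{n-2}=dS^{2n-3-k},$$
which leaves at most $k$ free parameters.

If $\lambda=0$, then $[f_1]$ contributes $n-2-k$ parameters. If $\lambda\ne0$, taking $g=(q/d)h$ gives $\langle q,yf_1h\rangle=0$ for all $h\in S^k$. This is a nontrivial linear condition on $f_1$, because $q\notin\mathbb Rp$. So $(\lambda,[f_1])$ again contributes at most $n-2-k$ parameters.

The $J$ for which $B_J$ has an eigenvector therefore form a set of dimension at most $n-2$. Choose $J$ outside it and apply Lemma 3.2. ∎

## 4. Proof of Theorem A(a)

Decompose $\mathbb R^n$ orthogonally into minimal invariant subspaces of the net. By Lemma 3.1, it suffices to prove that *every irreducible net $W$ with $n\le5$ is Hankel*.

The case $n\le2$ is trivial. For $n\geq3$, irreducibility forces $\dim W=3$. For $n=3$, apply Lemma 3.3 to $X-\lambda I$, where $\lambda$ is an eigenvalue of $X$.

### 4.1. Set-up for $n=4,5$

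By Lemma 3.3 we may assume:

**(R)** Every nonzero $H\in W$ has rank at least three. In particular, none restricts to the zero form on a hyperplane.

For a subspace $E$, put $WE=\operatorname{span}\{He:H\in W,\ e\in E\}$ and $E^\circ=(WE)^\perp$. Irreducibility gives
$$\dim E+\dim E^\circ\le n-1\qquad(0\ne E\ne V).\tag{4.1}$$
It also gives:

**(K)** Two independent members of $W$ have no common null vector.

Let $\mathcal E\subset\mathbb P(V)$ be the algebraic set of points $[e]$ killed by a nonzero member of $W$. Equivalently, $\dim We=2$. For such $e$, put $G_e=(\mathbb Re)^\circ$. Then $\dim G_e=n-2$ and $G_e^\circ=\mathbb Re$. Define
$$\Sigma=\bigcup_{[e]\in\mathcal E}\mathbb P(We).$$

Counting equations gives
$$\dim\mathcal B_v\ge n(n-1)-3\binom{n-1}2=\begin{cases}3,&n=4,\\2,&n=5.\end{cases}\tag{4.2}$$

Suppose $B\in\mathcal B_v\setminus\mathbb R\iota$ has an eigenspace $E$. Subtract a multiple of $\iota$ so that $E=\ker B$. For $e\in E$ we have $H(Ba,e)=H(Be,a)=0$. Hence $\operatorname{ran}B\subset E^\circ$, with equality by (4.1). There are three possibilities.

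- **(E1)** $E=\mathbb Re$. Then $[e]\in\mathcal E$, and $B$ maps $\{e,v\}^\perp$ isomorphically onto $G_e$.
- **(E2)** $\dim E=n-2$. Then $E^\circ=\mathbb Re'$ and $v\in E^\perp=We'$, so $[v]\in\Sigma$.
- **(E3)** $n=5$ and $\dim E=\dim E^\circ=2$.

### 4.2. The case $n=4$

The singular members of $W$ form a curve in $\mathbb P(W)$, and their kernels are lines by (R). So $\dim\mathcal E\le1$ and $\dim\Sigma\le2$. Choose $[v]\in\mathbb P^3\setminus\Sigma$ such that:

1. only finitely many $[e]\in\mathcal E$ are orthogonal to $v$;
2. $HG_e\ne\mathbb Rv$ for all $H\in W$ and $[e]\in\mathcal E$.

The first condition holds generically, since the set of pairs $([e],[v])$ with $e\perp v$ has dimension at most three. For the second, if $HG_e$ is a line, then $H$ kills some $[g]\in\mathbb P(G_e)$, and $[g]$ determines $[H]$ by (K). So the excluded $[v]$ form a set of dimension at most two.

Fix $[e]\in\mathcal E$ with $e\perp v$, and put $U=\{e,v\}^\perp$. No nonzero $H\in W$ vanishes on $U\times G_e$. Otherwise $HG_e\subset\mathbb Rv$, contradicting (R) or condition 2.

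If $B\in\mathcal B_v$ kills $e$, then $B$ maps $U$ into $G_e$. By the previous paragraph, the three defining equations are independent on the four-dimensional space $\operatorname{Hom}(U,G_e)$. Thus $\{B\in\mathcal B_v:Be\in\mathbb Re\}$ has dimension at most two.

By (4.2), some $B$ lies outside these finitely many subspaces and outside $\mathbb R\iota$. It has no eigenvector, and Lemma 3.2 applies.

### 4.3. Three lemmas for $n=5$

The first lemma follows from Shapiro's work on Kippenhahn's conjecture [Sh]. We include a direct proof.

**Lemma 4.1.** Up to scalars, $W$ has only finitely many members of rank three.

*Proof.* Otherwise the rank is at most three along an absolutely irreducible curve $q=0$ with infinitely many real points. We may take $q$ real. The gradient of $\det$ vanishes along this curve, so $q^2\mid\det$ and $\deg q\le2$.

Suppose $\deg q=1$, and let $H_1,H_2$ span the line. Put $K=\ker H_1$, $H_1'=H_1|_{K^\perp}$ and $N=P_{K^\perp}H_2|_K$. The Schur complement of the $K^\perp$ block of $H_1+sH_2$ vanishes for small $s$. This gives $H_2(K,K)=0$ and $N^T(H_1')^{-1}N=0$. An isotropic subspace of a nondegenerate ternary form has dimension at most one. So $N$ has a null vector, contradicting (K).

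Suppose $\deg q=2$, normalized by $q(I)=1$. Since $q$ is nondegenerate and $t\mapsto q(tI+H)$ always has real roots, we can choose the basis $I,X,Y$ so that $q(tI+s_1X+s_2Y)=t^2-|s|^2$. Then $H(s)=s_1X+s_2Y$ has eigenvalues $|s|,|s|,-|s|,-|s|$ and $\operatorname{tr}H(s)$.

Hence $N(s)=H(s)^2-|s|^2I$ has rank at most one and is not identically zero. By unique factorization, $N(s)=c(s)u(s)u(s)^T$, where $c$ is a scalar polynomial and the vector $u$ is constant or linear in $s$. Moreover $H(s)u(s)=(\operatorname{tr}H(s))u(s)$.

If $u$ is constant, it spans an invariant line. If $u=s_1u_1+s_2u_2$, put $U=\operatorname{span}(u_1,u_2)$. This space contains $Xu_1$, $Yu_2$, $Xu_2+Yu_1$, and the ranges of $X^2-I$ and $Y^2-I$. So $U+\mathbb RXu_2=U+\mathbb RYu_1$ is invariant. Both cases contradict irreducibility. ∎

Consequently $\dim\mathcal E\le1$ and $\dim\Sigma\le2$ also for $n=5$. Put $\Omega=XY-YX$. Up to a nonzero scalar, it is independent of the choice of basis $I,X,Y$.

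**Lemma 4.2.** If $\operatorname{rank}\Omega\le2$, then $W$ is Hankel.

*Proof.* By Lemma 4.1 we may choose $X$ with simple spectrum. If an eigenvector $e$ of $X$ satisfied $\Omega e=0$, then $Ye\in\mathbb Re$, contradicting irreducibility. So some $v\in\operatorname{ran}\Omega$ is orthogonal to no eigenvector of $X$.

We can write $\Omega=vb^T-bv^T$ for some $b$. Hence $X|_{v^\perp}$ belongs to $\mathcal B_v$, and it has no eigenvector. ∎

One configuration needs an explicit construction.

**Lemma 4.3.** Suppose $X\in W$ has a two-dimensional kernel $K$, and $\mathbb P(K^\circ)$ contains infinitely many points of $\mathcal E$. Then $W$ is Hankel.

*Proof.* By (4.1), $F=K^\circ$ is a plane, and so $\mathbb P(F)\subset\mathcal E$. Write $V=F\oplus K\oplus\mathbb Rw$ orthogonally, with $|w|=1$. For $H\in W$ and $f\in F$,
$$Hf=H_Ff+\langle f,\gamma_H\rangle w,$$
where $H_F$ is the compression to $F$ and $\gamma_H=P_FHw$. The linear map $\gamma:W\to F$ is nonzero by irreducibility, and $\gamma_I=0$.

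*Step 1: reduction to scalar compressions.* Suppose $\gamma$ has rank one, with kernel $\operatorname{span}(I,Y)$. Every $f\in F$ not orthogonal to $\operatorname{ran}\gamma$ is killed by a nonzero member of $\ker\gamma$. So $Y$ is scalar on $F$, and we may assume $YF=0$.

If $I,X,Y$ are independent, then $XY=(Xw)(Yw)^T$, and $\operatorname{rank}\Omega\le2$. Otherwise $X$ is scalar on each of $F$ and $K$. Then $XH-HX$ compresses to zero on $w^\perp$ for every $H\in W$, and again $\operatorname{rank}\Omega\le2$. In both cases Lemma 4.2 applies.

So assume $\gamma$ has rank two. Any $H$ with $\gamma_H\ne0$ agrees, up to scaling and adding a multiple of $I$, with the member that kills the line $F\cap\gamma_H^\perp$. Hence $\gamma_H$ is an eigenvector of $H_F$.

Choose $H',H''$ with $\gamma_{H'},\gamma_{H''}$ orthonormal. In this basis $H'_F\pm H''_F$ is diagonal and has the eigenvector $(1,\pm1)$, so it is scalar. Thus every $H_F$ is scalar.

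*Step 2: a normal form.* Let $W_0=\{H:H_F=0\}$, a complement to $\mathbb RI$. By (R), restriction of forms to $K$ is injective on $W_0$. In particular $X\notin W_0$, so $X_F\ne0$ and $W=W_0\oplus\mathbb RX$.

The restrictions of $W_0$ to $K$ form a two-dimensional space containing the identity. So $W_0$ has a basis with quadratic forms $H_j=g_j^2+2zm_j$, $j=1,2$. Here $g_1,g_2$ are coordinates on $K$, $z=\langle\cdot,w\rangle$, and the linear forms $m_1,m_2$ are independent on $F$.

Adding multiples of $z$ to the $g_j$, we obtain coordinates $g_1,g_2,f_1,f_2,z$ on $V$, with $f_1,f_2$ vanishing on $K$, such that
$$H_1=g_1^2+2z(f_1+\sigma g_2),\qquad H_2=g_2^2+2z(f_2+\tau g_1).$$
The form $X$ involves only $f_1,f_2,z$. By (K), $\sigma\tau\ne0$.

Identify $V$ with $S^1\oplus S^1\oplus\mathbb R$ through $(u_1,u_2,z)$, where
$$u_1=g_1x+(g_2+f_1/\sigma)y,\qquad u_2=-(g_1+f_2/\tau)x-g_2y.$$
With subscripts $x,y$ denoting partial derivatives, the quadratic forms become
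$$H_1=u_{1x}^2+2\sigma zu_{1y},\qquad H_2=u_{2y}^2-2\tau zu_{2x},\qquad X=\widetilde X(u_1+u_2,z).\tag{4.3}$$
Here $\widetilde X$ is a quadratic form on $S^1\oplus\mathbb R$, and $\widetilde X(\cdot,0)$ is definite.

*Step 3: a family of Hankel forms.* For a symmetric $2\times2$ matrix $\Lambda$ with entries in $S^1$, put
$$(\alpha,\beta)^T=\Lambda(x,y)^T,\qquad p=x\alpha+y\beta,\qquad\rho=-\det\Lambda,$$
$$\Phi_\Lambda(u,z)=u^2+2z(u_y\alpha-u_x\beta)+z^2\rho\in S^2.$$
Every pair $\alpha=a_0x^2+a_1xy+a_2y^2$, $\beta=b_0x^2+b_1xy+b_2y^2$ arises from exactly one $\Lambda$, namely
$$\Lambda=\begin{pmatrix}a_0x+(a_1-b_0)y&b_0x+a_2y\\ b_0x+a_2y&(b_1-a_2)x+b_2y\end{pmatrix}.$$
Expansion gives
$$xy\rho+\alpha\beta=\Lambda_{12}\,p,\qquad \rho=(a_2-\tfrac{b_1}2)\alpha+(b_0-\tfrac{a_1}2)\beta-\tfrac14(\alpha_x\beta_y-\alpha_y\beta_x).\tag{4.4}$$

Take two such matrices $\Lambda_1,\Lambda_2$ with coprime cubics $p_1,p_2$. Put
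$$\Delta=\alpha_1\beta_2-\alpha_2\beta_1,\qquad h=u_1p_2-u_2p_1+z\Delta\in S^4.$$
Note that $x\Delta=p_1\beta_2-p_2\beta_1$ and $y\Delta=p_2\alpha_1-p_1\alpha_2$. If $h=0$, these identities and coprimality give $xu_j=z\beta_j$ and $yu_j=-z\alpha_j$. Then $zp_j=0$, so $z=0$ and $u_j=0$. Thus $(u_1,u_2,z)\mapsto h$ identifies $V$ with $S^4$.

By the same identities and (4.4), $p_1$ divides $xy(\Delta^2-p_2^2\rho_1)$. So $p_1$ divides $\Delta^2-p_2^2\rho_1$ when $p_1$ is coprime to $xy$, and in general by continuity. Therefore
$$h^2\equiv p_2^2\,\Phi_{\Lambda_1}(u_1,z)\pmod{p_1}.$$
Since $S^8=p_1S^5\oplus p_2^2S^2$, the quadratic $\Phi_{\Lambda_1}(u_1,z)$ is a linear function of $h^2$.

Exchanging the indices changes only the sign of $h$. Replacing $(\Lambda_1,u_1)$ by $(\Lambda_1+\Lambda_2,u_1+u_2)$ leaves $h$ unchanged. So $\Phi_{\Lambda_2}(u_2,z)$ and $\Phi_{\Lambda_1+\Lambda_2}(u_1+u_2,z)$ are also linear functions of $h^2$.

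*Step 4: matching the net.* Given $\Lambda=x\Lambda'+y\Lambda''$ with constant $\Lambda',\Lambda''$, set
$$\Lambda_1=y\Lambda''+\operatorname{diag}(\sigma x,-\tau y),\qquad\Lambda_2=\Lambda-\Lambda_1.$$
By (4.3), $H_1$ is the $x^2$-coefficient of $\Phi_{\Lambda_1}(u_1,z)$, and $H_2$ is the $y^2$-coefficient of $\Phi_{\Lambda_2}(u_2,z)$. Write
$$\widetilde X(u,z)=Q(u^2)+2z(c_1u_y-c_2u_x)+c_3z^2,\qquad Q\in(S^2)^*.$$
It remains to find $\Lambda$ such that $p_1,p_2$ are coprime and
$$\Psi(\Lambda):=(Q(\alpha),Q(\beta),Q(\rho))=(c_1,c_2,c_3).$$

The plane $\ker Q$ contains no nonzero square. Choose $r\in\ker Q$ coprime to $xy$; its roots are distinct. Choose a real $\mu\ne0$ with $r(-\mu,1)\ne0$. Let $\Lambda^0$ correspond to $(\alpha,\beta)=(r,\mu r)$. By (4.4), $\Psi(\Lambda^0)=0$.

On $(\ker Q)^2$, the function $Q(\rho)$ is the alternating form $-\frac14Q(\alpha_x\beta_y-\alpha_y\beta_x)$. This form is nondegenerate: in suitable linear coordinates $\ker Q=\operatorname{span}(x^2-y^2,xy)$, and the Jacobian of this basis is $2(x^2+y^2)\notin\ker Q$. Hence $\Psi$ is a submersion at $\Lambda^0$.

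For small $\epsilon>0$, there are therefore $\Lambda^\epsilon\to\Lambda^0$ with $\Psi(\Lambda^\epsilon)=(\epsilon c_1,\epsilon c_2,\epsilon^2c_3)$. Then $\Lambda=\Lambda^\epsilon/\epsilon$ solves the equation. As $\epsilon\to0$,
$$\epsilon(p_1+p_2)\to(x+\mu y)r,\qquad\epsilon p_1\to y\bigl(\mu r+x(r_y-\mu r_x)\bigr).$$

These limits are coprime. At $(-\mu,1)$ the second equals $-\mu\, r(-\mu,1)\ne0$. At a root of $r$ it equals $xy(r_y-\mu r_x)$, which is nonzero because the root is simple, lies on neither axis, and is not proportional to $(-\mu,1)$. So $p_1,p_2$ are coprime for small $\epsilon$. ∎

### 4.4. The case $n=5$

We may now assume that $\operatorname{rank}\Omega=4$ and that the hypothesis of Lemma 4.3 never holds. We show that (E1) and (E3) can occur only for $[v]$ in a subset of $\mathbb P^4$ of dimension at most three. Since $\dim\Sigma\le2$, (4.2) and Lemma 3.2 then finish the proof.

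**Case (E1).** For $[e]\in\mathcal E$, let $\mathcal D_e$ be the space of linear maps $D:G_e\to e^\perp$ such that $H(Dg,g')$ is symmetric in $g,g'$ for all $H\in W$. It is defined by nine equations in twelve unknowns.

In (E1), the inverse of $B:\{e,v\}^\perp\to G_e$ lies in $\mathcal D_e$. Its range, together with $e$, determines $[v]$. So the points $[e]$ with $\dim\mathcal D_e=3$ account for a set of $[v]$ of dimension at most $1+2$. Each other $[e]$ accounts for at most the hyperplane $\mathbb P(e^\perp)$. It suffices to show that there are finitely many of these.

If the nine equations are dependent, choose a basis $g_1,g_2,g_3$ of $G_e$. There are $H_1,H_2,H_3\in W$, not all zero, such that
$$\sum_{(i,j,k)\text{ cyclic}}\bigl(H_i(Dg_j,g_k)-H_i(Dg_k,g_j)\bigr)=0\qquad\text{for all }D:G_e\to e^\perp.$$
Since $WG_e\subset e^\perp$, this says $H_ig_j=H_jg_i$. The linear map $\kappa:g_i\mapsto H_i$ thus satisfies $\kappa(g)g'=\kappa(g')g$. In particular, every member of its range kills $\ker\kappa$.

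- Rank two is impossible by (K).
- If $\kappa$ has rank one, its range is spanned by a rank-three $H$ with $\ker H\subset G_e$. Then $e\in(\ker H)^\circ$. By Lemma 4.1 and our assumption, this leaves finitely many $[e]$.
- If $\kappa$ has rank three, put $g=\kappa^{-1}(I)$. Then $\kappa^{-1}(H)=Hg$ for all $H\in W$, and so $XYg=YXg$. Hence $g$ spans $\ker\Omega$. This determines $G_e=Wg$, and therefore $[e]$.

**Case (E3).** Let $\mathcal F$ be the set of planes $E$ with $\dim E^\circ=2$. Each $E\in\mathcal F$ contains a point of $\mathcal E$. Indeed, $\det(e,Xe,Ye)$, computed in the three-dimensional space $WE$, is a real binary cubic in $e\in E$.

We claim that only finitely many $[e]\in\mathcal E$ lie in infinitely many $E\in\mathcal F$. Granting this, the $[v]$ orthogonal to some $E\in\mathcal F$ lie in the union of finitely many hyperplanes and a set of dimension at most $1+2$, as required.

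Let $e$ lie in infinitely many $E\in\mathcal F$. The corresponding $\mathbb P(E^\circ)$ are distinct lines in the projective plane $\mathbb P(G_e)$. If $[e']$ is the intersection of two of them, then $(\mathbb Re')^\circ\supset E_1+E_2$, so $[e']\in\mathcal E$. If no three were concurrent, each line would contain infinitely many points of $\mathcal E$ and would lie in $\mathcal E$. That is impossible for an algebraic set of dimension at most one.

So three lines $\mathbb P(E_j^\circ)$ pass through a point $[e']\in\mathcal E$. Each $H\in W$ induces a bilinear form on
$$(G_{e'}/\mathbb Re)\times(G_e/\mathbb Re')$$
that vanishes on the three pairs $(E_j/\mathbb Re,\ E_j^\circ/\mathbb Re')$. These are three independent conditions on a $2\times2$ matrix, since the three lines in each factor are distinct. So there is a two-dimensional $W_0\subset W$ vanishing on $G_{e'}\times G_e$.

Each $H\in W_0$ maps $G_e$ into the plane $G_{e'}^\perp$. It therefore has a null vector in $G_e$, and likewise one in $G_{e'}$. Thus $\mathbb P(W_0)$ is a component of $\det=0$, which leaves at most five choices for $W_0$.

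For each choice, fix two independent rank-four members of $W_0$, using Lemma 4.1. By (K), their kernels span a plane $F$, and $F\subset G_e\cap G_{e'}$. Then $F^\circ=\operatorname{span}(e,e')$, and the orthogonal pair $e,e'$ diagonalizes the compression of every $H\in W$ to $F^\circ$.

These compressions are not all scalar. Otherwise some nonzero $H\in W_0$ would vanish as a form on the hyperplane $F\oplus F^\circ$, contrary to (R). So there are at most two possibilities for $[e]$ for each $W_0$. This proves the claim, and Theorem A(a). ∎

## 5. Proof of Theorem B

The reducible symmetric matrices form a proper real algebraic subset, defined by the condition that the commutant of $\{X,Y\}$ has dimension greater than one. So Theorem B(a) for $n\le5$ follows from Theorem A(a).

### 5.1. The case $n\ge8$

The triples $(G,K,P)$ in (3.1) form a semialgebraic set of dimension $3(2n-1)+\binom n2$. Let $R$ be the representation of $GL_2(\mathbb R)$ on $S^{n-1}$ by substitution. The action
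$$(G,K,P)\mapsto(R^TGR,\ R^TKR,\ R^{-1}P)$$
preserves the Hankel property and the matrix $M$, and it has finite stabilizers. So every nonempty fibre of $(G,K,P)\mapsto M$ has dimension at least four. The image has dimension at most
$$6n-7+\binom n2=n(n+1)-\frac{(n-2)(n-7)}2.$$
Together with the remark on reducible matrices, this proves Theorem B(b).

### 5.2. The complex solution scheme for $n=6,7$

We count complex solutions and use parity. For $n=4$, the analogous family of twisted cubics is Mukai's Fano threefold of genus 12 [Sc].

Let $V=\mathbb C^n$, and let $W$ be spanned by a general triple of symmetric forms. The conditions we impose hold on a $GL_n$-invariant dense Zariski open set of triples. They therefore hold for $(I,X,Y)$ whenever the real pair $(X,Y)$ avoids a proper algebraic subset.

Over $\mathbb P(V^*)$, let $A=\ker v$ be the tautological hyperplane bundle, with inclusion $\iota:A\to V$. Put
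$$\mathcal H=\operatorname{Hom}(A,V)/\mathbb C\iota,\qquad\mathcal G=(\textstyle\bigwedge^2A^*)^{\oplus3}.$$
Let $\mathcal P$ be the bundle of lines in $\mathcal H$. Write $\xi=c_1(\mathcal O_{\mathcal P}(1))$, and let $h$ be the hyperplane class of $\mathbb P(V^*)$.

The equations $H(Ba,a')=H(Ba',a)$ define a section of $\mathcal G(1)$. Its zero scheme $Z\subset\mathcal P$ has expected dimension $3$ for $n=6$ and $1$ for $n=7$.

Call a point of $\mathcal P$ *good* if $B$ has no eigenvector. The good points form a dense open set. By Lemmas 3.1 and 3.2, it suffices to find a good real point of $Z$ when the triple is $(I,X,Y)$.

We have $c(A^*)=(1-h)^{-1}$ and $c(\bigwedge^2A^*)=(1-2h)(1-h)^{-n}$. Hence
$$c(\mathcal G)/c(\mathcal H)=(1-2h)^3(1-h)^{-2n}.$$
By the projective bundle formula, the following numbers are the coefficients of $h^4$ and $h^5$ respectively:
$$\begin{aligned}n=6:&\quad\int_{\mathcal P}c_{\rm top}(\mathcal G(1))\,\xi^2h=1365-2184+936-96=21,\\ n=7:&\quad\int_{\mathcal P}c_{\rm top}(\mathcal G(1))\,h=8568-14280+6720-840=168.\end{aligned}\tag{5.1}$$

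**Points without multiple eigenspaces.** Let $\mathcal P^\circ$ be the open set where every eigenspace of $B$ has dimension at most one. There the map $H\mapsto H(B\cdot,\cdot)-H(\cdot,B\cdot)$ from all symmetric forms to $\bigwedge^2A^*$ is onto.

Indeed, otherwise there is a nonzero skew matrix $K$ with range in $A$ such that $BK$ is skew. Then $\operatorname{ran}K$ is $B$-invariant and even-dimensional. As $(B-\lambda)K$ is skew, all eigenspaces of $B$ on $\operatorname{ran}K$ have even dimension, a contradiction.

By Bertini's theorem, $Z\cap\mathcal P^\circ$ is smooth of the expected dimension (or empty). Its points that are not good form a set of smaller dimension.

**The remaining points.** If $B\in Z$ has kernel $E$ and range $E'$, then $W$ vanishes on $E\times E'$. Consider pairs of subspaces of dimensions $a,b$, with $a+b=n-1$, meeting in dimension $j$. They form a family of dimension $a(b+1)+b(a+1)-j(j+1)$. Each pair imposes $3\bigl(ab-\binom j2\bigr)$ conditions on the triple. The difference is
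$$1-(a-1)(b-1)+\tfrac12j(j-5),$$
which is negative when $a,b\ge2$ and $n\in\{6,7\}$. So every point of $\Sigma:=Z\setminus\mathcal P^\circ$ is represented by a rank-one map $B=e\otimes\varphi$.

Forms of corank at least two have codimension three. Hence the curve $\Gamma=\{\det=0\}\subset\mathbb P(W)$ is smooth of degree $n$, and the kernels form a line bundle $\mathcal K$ on it. For a kernel vector $e$, the space $We\subset V^*$ has dimension two, because $\Gamma$ contains no line.

The equations for $B=e\otimes\varphi$ say that $We|_A\subset\mathbb C\varphi$. Thus $\Sigma$ is the bijective image of the ruled surface $\mathbb P(We)\to\Gamma$, with $v\in We$ and $\varphi$ spanning $We/\mathbb Cv$.

### 5.3. The case $n=6$

Here $\dim Z\le3$, and the points of $Z$ that are not good form a closed set of dimension at most two. Choose a large even $m$ such that $\eta=\xi+mh$ is very ample. Intersect $Z$ with two general real divisors of class $\eta$ and one of class $h$.

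The result is a finite scheme defined over $\mathbb R$ and consisting of good points. Its length is odd by (5.1). It therefore has a real point.

### 5.4. The case $n=7$

The proof of Lemma 3.2 works over $\mathbb C$. So a good point of $Z$ gives an identification $V=S^6$ in which $W$ is Hankel. That point lies on the complete curve of good points of $Z$ given by
$$A=lS^5,\qquad B(lf)=l'f,\qquad[l]\in\mathbb P(S^1),\tag{5.2}$$
where $l'$ is any linear form independent of $l$. This curve has $h$-degree six.

Since $Z\cap\mathcal P^\circ$ is a smooth curve in which good points are dense, $Z$ is the disjoint union of $\Sigma$ and some number $\nu$ of curves (5.2). We show that $\nu=7$.

*Step 1: the scheme $Z$ is smooth along $\Sigma$.* The classes of rank-one maps form a smooth subvariety $\mathcal P_1\subset\mathcal P$ of dimension $17$. (Passing to the quotient by $\iota$ embeds them, because $\operatorname{rank}\iota>2$.) On $\mathcal P_1$, the equations reduce to the $15$ conditions $H(e,G)=0$, where $G=\ker\varphi$. These are independent conditions on the triple at each point. So $Z\cap\mathcal P_1$ is a smooth surface, by Bertini's theorem.

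It remains to show that tangent vectors to $Z$ at points of $\Sigma$ are tangent to $\mathcal P_1$. The normal space to $\mathcal P_1$ is $\operatorname{Hom}(G,V/\mathbb Ce)/\mathbb C\iota$. The equations restricted to $\bigwedge^2G$ vanish identically on $\mathcal P_1$. Differentiating them shows that the normal component $D$ of a tangent vector to $Z$ satisfies
$$H(Dg,g')=H(Dg',g)\qquad(H\in W,\ g,g'\in G).$$

We have $e\notin G$. Otherwise the three general quadrics would meet non-transversally at $[e]$. So, after adding a multiple of $\iota$, we may assume $D$ is injective. Let $A'\subset V$ be the preimage of $D(G)$, and define $B':A'\to G$ by $B'a=D^{-1}(a+\mathbb Ce)$.

Then $(A',[B'])\in Z$ and $B'e=0$. This point is not good, so it lies in $\Sigma$. Thus $B'-\lambda\iota$ has rank one for some $\lambda$, and $\lambda\ne0$ because $B'$ has rank five. Evaluating at $e$ shows that the range of $B'-\lambda\iota$ is $\mathbb Ce$. Hence $D=\lambda^{-1}\iota$, and the normal component is zero.

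*Step 2: the contribution of $\Sigma$.* By Step 1, $\Sigma\cong\mathbb P(We)$ is a smooth connected component of $Z$ whose dimension exceeds the expected one by 1. The excess intersection formula [F, §§6.1, 9.1] says that it contributes
$$\int_\Sigma h\,\bigl(c_1(\mathcal G(1))-c_1(T\mathcal P)+c_1(T\Sigma)\bigr)$$
to the number $168$ in (5.1).

The curve $\Gamma$ has genus $15$. The adjugate matrix gives $\mathcal K^{\otimes2}\cong\mathcal O_\Gamma(-6)$, so $\deg\mathcal K=-21$. The bundle $We\cong(W/\mathcal O_\Gamma(-1))\otimes\mathcal K$ has degree $7-42=-35$. Also $\mathcal O_{\mathcal P}(-1)|_\Sigma=\mathcal K\otimes(We/\mathbb Cv)$. With $f$ the fibre class of $\Sigma\to\Gamma$, we obtain numerically
$$h^2=35,\qquad hf=1,\qquad\xi=56f-h,\qquad c_1(T\Sigma)=2h-63f.$$

Since $c_1(\mathcal G(1))=15h+45\xi$ and $c_1(T\mathcal P)=14h+41\xi$, the contribution is $h(161f-h)=126$. Therefore $6\nu=168-126$, and $\nu=7$.

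*Step 3: a real point.* For a real triple $(I,X,Y)$, complex conjugation permutes the seven curves, so it preserves one of them. Use the identification $V=S^6$ attached to that curve.

Suppose the curve has no real point. In a suitable basis of $S^1$, conjugation then acts on $\mathbb P(S^1)$ through the antilinear map $j$ with $jx=y$ and $jy=-x$. Extend $j$ multiplicatively to $S^6$. The conjugation $g\mapsto\bar g$ of $V$ and the map $j$ act in the same way on all the hyperplanes $lS^5$. Hence $\bar g=c\,jg$ for a constant $c$.

Write $I(g,g')=L(gg')$. Then $c\,L(g\cdot jg)=I(g,\bar g)>0$ for all $g\ne0$. But $g=x^6$ gives $c\,L(x^6y^6)$, while $g=x^5y$ gives $-c\,L(x^6y^6)$. This is a contradiction.

So the curve has a real point, and that point is good. This completes the proof of Theorem B. ∎
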